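\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Recovery of singularities from backscattering data]{A short proof of the
recovery of singularities from backscattering data in general dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mero\~no's theorem that, in every dimension $n\ge2$, a
compactly supported complex potential $q\in W^{\beta,2}$ and its backscattering
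Born approximation differ by a function that is up to one derivative smoother
than $q$. We write the symbol of the outgoing resolvent as a function plus a
divergence. H\"older's inequality then bounds every term of the Born series
pointwise on the Fourier side, and the bounds sum geometrically. The argument
also gives a full derivative when $\beta>(n-1)/2$, and it proves the known upper
bound for the gain in a larger range of $\beta$.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

In inverse scattering for the Schr\"odinger operator $-\Delta+q$ in $\RR^n$, one
sends plane waves at an unknown potential $q$ and observes the scattered waves
far away. The backscattering data are the observations made in the direction
from which each wave came. Reading these data as the Fourier transform of a
function defines the Born approximation $q_B$. It has an expansion
\[
q_B\sim q+\sum_{j=2}^\infty Q_j(q),
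\]
where $Q_j(q)$ has degree $j$ in $q$ and accounts for waves scattered $j$ times.
Following P\"aiv\"arinta and Somersalo \cite{PS}, who treated full scattering
data, one asks how much smoother than $q$ the error $q-q_B$ is.

Mero\~no \cite{Me} obtained a negative and a positive answer valid in all
dimensions. Our purpose is to give a short, self-contained proof of both. We
write $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
The Sobolev space $W^{\alpha,2}=W^{\alpha,2}(\RR^n)$ is defined by the condition
$\jp{\xi}^\alpha\wh f\in L^2$.

\begin{theorem}\label{teo:neg}
Let $n\ge2$, $\beta\ge0$ and $\beta>(n-4)/2$. If $q-q_B\in W^{\alpha,2}_{loc}$
for all real, radial, compactly supported $q\in W^{\beta,2}$, then
\[
\alpha\le\min\big(2\beta-(n-4)/2,\ \beta+1\big).
\]
\end{theorem}

\begin{theorem}[Recovery of singularities]\label{teo:pos}
Let $n\ge2$, $\beta\ge0$ and $\beta>(n-3)/2$, and let $q\in W^{\beta,2}$ be
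complex valued and compactly supported. Then, modulo a $C^\infty$ function,
$q-q_B\in W^{\alpha,2}$ whenever
\begin{equation}\label{eq:range}
\alpha<\min\big(2\beta-(n-3)/2,\ \beta+1\big).
\end{equation}
If $\beta\ne(n-1)/2$, equality is also allowed in \eqref{eq:range}.
\end{theorem}

These contain the two main theorems of \cite{Me}. There,
Theorem~\ref{teo:neg} is proved for $\beta\ge(n-4)/2+2/(n+1)$, and
Theorem~\ref{teo:pos} is proved without its last sentence. The case
$\alpha=\beta+1$ is left open in the final section of that paper.

In dimensions $2$ and $3$, the works \cite{OPS,RV,Re,RR} had led to a gain of
any amount less than $1/2$. For odd $n$, Belti\c t\u a and Melin \cite{BM} had
proved the analogue of Theorem~\ref{teo:pos} for a modified backscattering
transform, including the exponent $2\beta-(n-3)/2$ when $\beta<(n-1)/2$.
Sharper results for radial potentials appear in \cite{Me3}.

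We deduce both theorems from one pointwise estimate. Fix $1<p<\infty$ and
$s\ge0$, let $p'$ be the exponent conjugate to $p$, and assume that
\begin{equation}\label{eq:gamma}
\kappa:=s+1-\frac{n-1}{p'}\quad\text{satisfies}\quad \kappa>0,\ \ \kappa\ne1.
\qquad\text{Put }\ \gamma:=\min(1,\kappa).
\end{equation}
For a compactly supported $q\in L^1$ define
\[
F(\xi):=\jp{\xi}^s\sum_{|\nu|\le2}|\partial^\nu\wh q(\xi)|,\qquad
F_j:=\big(\underbrace{F^p*\dots*F^p}_{j\text{ factors}}\big)^{1/p}.
\]
By Tonelli's theorem, $\norm{F_j}_p=\norm{F}_p^j$. Only the case $p=2$,
$s=\beta$ is needed for Theorem~\ref{teo:pos}.

\begin{theorem}\label{teo:Qj}
Assume \eqref{eq:gamma}, and let $q\in L^1$ be compactly supported with
$F\in L^p$. There is a constant $C_1=C_1(n,p,s)$ such that, for all $j\ge1$ and
$|\eta|=2k\ge4$,
\begin{equation}\label{eq:main}
\jp{\eta}^s\,\big|\wh{Q_j(q)}(\eta)\big|\le(C_1k^{-\gamma})^{j-1}F_j(\eta).
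\end{equation}
\end{theorem}

The proof rests on two observations. First, one integration by parts replaces
the singular symbol of the resolvent by a function with only a logarithmic
singularity. Its cost is one derivative of $\wh q$ on each side of the
resolvent, and the cost does not accumulate under iteration. After that we can
take absolute values everywhere. Second, the iterates of the scattering equation
have majorants $F_j$ that do not depend on the incident wave. We may therefore
keep that wave fixed throughout the induction, and tie it to $\eta$ only at the
end.

The closest earlier argument is that of \cite{BM}, and the use of a weighted
Cauchy--Schwarz inequality on the Fourier side is taken from there. In that work
the singularities of the symbol are removed by truncating, for each $j$, a
fundamental solution of a product of ultrahyperbolic operators. The construction
uses the wave group and Huygens' principle. Here its place is taken by the
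identity $(t+i0)^{-1}=\frac{d}{dt}\log(t+i0)$, which applies to $q_B$ itself in
every dimension. The proof in \cite{Me} estimates each $Q_j$ through iterated
principal values and trace theorems, and then sums the series by a separate
argument with $L^p$ resolvent bounds and Sobolev product estimates. We need none
of these tools. Solving the scattering equation on the Fourier side, in a norm
that includes some smoothness in the frequency variable, is a classical idea;
see \cite{ER} for backscattering.

Section~\ref{sec:born} defines $q_B$ and reduces Theorem~\ref{teo:pos} to a
statement about the Born series. Section~\ref{sec:symbol} treats the resolvent,
and Section~\ref{sec:Qj} proves Theorem~\ref{teo:Qj} and sums the series.
Theorem~\ref{teo:neg} is proved in Section~\ref{sec:neg}.

\section{The Born series and its convergence}\label{sec:born}

Let $k>0$ and $\theta\in\SP^{n-1}$. For a compactly supported $v\in L^1$, the
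outgoing resolvent is given by
\[
\wh{R_kv}=\rho_k\wh v,\qquad \rho_k(\xi):=(k^2-|\xi|^2+i0)^{-1}.
\]
As in \cite[Section 2]{Me} and \cite[Section 2]{RR}, for large $k$ the
scattering solution is the solution of the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u=e^{ik\theta\cdot x}+R_k(qu)
\end{equation}
given by the Neumann series
\begin{equation}\label{eq:neumann}
u=e^{ik\theta\cdot x}+\sum_{j=1}^\infty R_kv_j,\qquad
v_1:=qe^{ik\theta\cdot x},\quad v_{j+1}:=qR_kv_j.
\end{equation}
We shall prove that these terms are well defined and that the series converges
for $k\ge k_0$, where $k_0$ depends on $q$. The scattering amplitude in the
direction $\theta'$ is $\wh{qu}(k\theta')$. Taking $\theta'=-\theta$, one defines
\[
\wh{q_B}(\eta):=\wh{qu}(-k\theta),\qquad
\wh{Q_j(q)}(\eta):=\wh{v_j}(-k\theta),\qquad\text{where }\ \eta=-2k\theta.
\]
In particular $Q_1(q)=q$. For $|\eta|<2k_0$ we set
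$\wh{q_B}(\eta):=\wh q(\eta)$. Any other convention at low frequencies changes
$q_B$ by a $C^\infty$ function, which does not affect our theorems. Let
$\wt Q_j(q)$ be the distribution whose Fourier transform is $\wh{Q_j(q)}$ for
$|\eta|\ge2k_0$ and zero elsewhere.

\begin{proposition}\label{prop:conv}
Under the hypotheses of Theorem~\ref{teo:Qj}, choose $k_0\ge2$ with
$C_1k_0^{-\gamma}\norm{F}_p\le1/2$. For $k\ge k_0$ the series
\eqref{eq:neumann} converges locally uniformly to a solution of \eqref{eq:LS}.
Moreover $q_B-q=\sum_{j\ge2}\wt Q_j(q)$, and for every $N\ge2$
\begin{equation}\label{eq:tail}
\sum_{j=N}^\infty\Big\|\jp{\eta}^{s+(N-1)\gamma}\,\wh{\wt Q_j(q)}\Big\|_p
\le2(3C_1)^{N-1}\norm{F}_p^N.
\end{equation}
\end{proposition}

The proposition is proved in Section~\ref{sec:Qj}.

\begin{proof}[Proof of Theorem~\ref{teo:pos}]
Suppose first that $\beta\ne(n-1)/2$. Take $p=2$ and $s=\beta$, so that
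$\kappa=\beta-(n-3)/2$ and \eqref{eq:gamma} holds. Since $q$ has compact
support, $q\in L^1$ and $x^\nu q\in W^{\beta,2}$ for all $\nu$. Hence
$F\in L^2$. By \eqref{eq:tail} with $N=2$ we have
$q-q_B\in W^{\beta+\gamma,2}$, and $\beta+\gamma$ is the right hand side of
\eqref{eq:range}. If $\beta=(n-1)/2$, apply this result with $\beta'<\beta$
arbitrarily close to $\beta$.
\end{proof}

\section{From the P.V. integral to an ordinary integral}\label{sec:symbol}

In this section and the next, $C$ depends only on $n$, $p$ and $s$. We write
$\sigma$ for surface measure on spheres.

\begin{lemma}\label{lem:symbol}
Assume \eqref{eq:gamma} and let $k\ge2$. There are a locally integrable function
$a_0$ and a locally integrable vector field $a$ such that
\[
\rho_k=a_0+\dv a,
\]
and such that $W_k:=|a_0|+|a|$ satisfies
\begin{equation}\label{eq:W}
\big\|W_k\,\jp{\cdot-y}^{-s}\big\|_{p'}\le Ck^{-\gamma}
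\qquad\text{for every }y\in\RR^n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. The derivative of
$\log(t+i0)=\log|t|+i\pi\mathbf 1_{\{t<0\}}$ is
$(t+i0)^{-1}=\mathrm{P.V.}\,t^{-1}-i\pi\delta$. Therefore
$(t+i0)^{-1}=\ell_0+\ell_1'$, where
\[
\ell_0(t):=\frac{1-\chi(t)}{t}-\chi'(t)\log(t+i0),\qquad
\ell_1(t):=\chi(t)\log(t+i0).
\]
Both functions belong to $L^{p'}(\RR)$, because $1<p'<\infty$. With $r=|\xi|$ we
have $\rho_k=(k+r)^{-1}(\ell_0+\ell_1')(k-r)$. By the product rule,
$\rho_k=a_0+\dv a$ with
\[
a:=-\frac{\ell_1(k-r)}{k+r}\,\frac{\xi}{r},\qquad
a_0:=\frac{\ell_0(k-r)}{k+r}
+\frac{\ell_1(k-r)}{k+r}\Big(\frac{n-1}{r}-\frac1{k+r}\Big).
\]
Since $r\ge1$ wherever $\ell_1(k-r)\ne0$, it follows that
\[
W_k(\xi)\le\frac{\ell(k-r)}{k+r},\qquad
\ell:=|\ell_0|+n|\ell_1|\in L^{p'}(\RR).
\]

Next put $\tau:=sp'$. By \eqref{eq:gamma}, $\tau\ne n-1$ and
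$\max(0,n-1-\tau)=(1-\gamma)p'$. We need the elementary bound (compare
\cite[Lemma 3.3]{Me2})
\begin{equation}\label{eq:sphere}
\int_{|\xi|=r}\jp{\xi-y}^{-\tau}\,d\sigma(\xi)\le Cr^{(1-\gamma)p'},
\qquad r>0,\ y\in\RR^n.
\end{equation}
It is trivial for $\tau=0$. For $\tau>0$, note that
$\jp{z}^{-\tau}\le\tau\int_{\max(1,|z|)}^\infty t^{-\tau-1}\,dt$, and that a ball
of radius $t$ meets the sphere in a set of measure at most $C\min(r,t)^{n-1}$.
So the integral in \eqref{eq:sphere} is at most
\[
C\int_1^\infty\min(r,t)^{n-1}\,t^{-\tau-1}\,dt .
\]
This is bounded by $C$ if $\tau>n-1$, and by $Cr^{n-1-\tau}$ if $\tau<n-1$,
which proves \eqref{eq:sphere}.

Finally, $r^{1-\gamma}/(k+r)\le k^{-\gamma}$ because $0<\gamma\le1$. In polar
coordinates we obtain
\[
\big\|W_k\,\jp{\cdot-y}^{-s}\big\|_{p'}^{p'}
\le C\int_0^\infty\ell(k-r)^{p'}\Big(\frac{r^{1-\gamma}}{k+r}\Big)^{p'}dr
\le Ck^{-\gamma p'}.\qedhere
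\]
\end{proof}

For a smooth function $g$ write $g^\sharp:=|g|+|\nabla g|$. Put
$M:=\sum_{|\nu|\le2}|\partial^\nu\wh q|$, so that $F=\jp{\cdot}^sM$.

\begin{lemma}\label{lem:step}
Let $k\ge2$, let $q,v\in L^1$ have compact support, and suppose that
$I:=\int W_k\,\wh v^{\,\sharp}<\infty$. Then $R_kv$ is continuous,
$|R_kv(x)|\le\jp{x}I$, and
\begin{equation}\label{eq:step}
\big(\wh{qR_kv}\big)^\sharp\le C\,M*\big(W_k\,\wh v^{\,\sharp}\big)
\quad\text{everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
Since $\wh v$ is smooth, Lemma~\ref{lem:symbol} gives
\[
\rho_k\wh v=f_0+\dv f,\qquad f_0:=a_0\wh v-a\cdot\nabla\wh v,\qquad
f=(f_1,\dots,f_n):=a\,\wh v.
\]
Here $|f_0|+|f|\le W_k\wh v^{\,\sharp}\in L^1$. Thus
$R_kv=\mathcal F^{-1}f_0-ix\cdot\mathcal F^{-1}f$, and the first two assertions
follow. Multiplying by $q$ and using Fubini's theorem, we get
\begin{equation}\label{eq:conv}
(2\pi)^n\,\wh{qR_kv}=\wh q*f_0+\sum_{m=1}^n(\partial_m\wh q)*f_m
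=\wh q*(\rho_k\wh v).
\end{equation}
All derivatives of $\wh q$ are bounded, so we can differentiate the middle
expression by letting the derivative fall on $\wh q$. This gives
\eqref{eq:step}.
\end{proof}

\section{Pointwise estimates for the general
\texorpdfstring{$Q_j$}{Qj} operator}\label{sec:Qj}

\begin{proof}[Proof of Theorem~\ref{teo:Qj}]
Fix $k\ge2$ and $\theta\in\SP^{n-1}$. We show by induction that $v_j$ is a well
defined $L^1$ function supported in $\operatorname{supp}q$, and that
\begin{equation}\label{eq:ind}
A_j(\xi):=\jp{\xi}^s\,\wh{v_j}^{\,\sharp}(\xi+k\theta)
\le(C_1k^{-\gamma})^{j-1}F_j(\xi)\qquad\text{for every }\xi\in\RR^n.
\end{equation}
Evaluating at $\xi=\eta=-2k\theta$ then gives \eqref{eq:main}.

The case $j=1$ holds because $\wh{v_1}(\xi+k\theta)=\wh q(\xi)$. Assume the
claim for some $j$. By H\"older's inequality and \eqref{eq:W} with $y=k\theta$,
\begin{equation}\label{eq:I}
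\int W_k\,\wh{v_j}^{\,\sharp}\le Ck^{-\gamma}\norm{A_j}_p
\le\big(C_1k^{-\gamma}\norm{F}_p\big)^j,
\end{equation}
provided $C_1\ge C$. So Lemma~\ref{lem:step} applies to $v_j$. It shows that
$v_{j+1}=qR_kv_j$ is in $L^1$, and that
\[
A_{j+1}(\xi)\le C\int
\frac{\jp{\xi}^s}{\jp{\xi-\zeta}^s\jp{\zeta}^s}\,W_k(\zeta+k\theta)\,
F(\xi-\zeta)\,A_j(\zeta)\,d\zeta.
\]
Since $\jp{\xi}\le2\max(\jp{\zeta},\jp{\xi-\zeta})$, the quotient is at most
$2^s\big(\jp{\zeta}^{-s}+\jp{\xi-\zeta}^{-s}\big)$. Apply H\"older's inequality,
and use \eqref{eq:W} with $y=k\theta$ and with $y=\xi+k\theta$. For a constant
$C_1$ depending only on $n$, $p$ and $s$, this yields
\[
A_{j+1}(\xi)\le C_1k^{-\gamma}
\Big(\int F(\xi-\zeta)^pA_j(\zeta)^p\,d\zeta\Big)^{1/p}
\le(C_1k^{-\gamma})^{j}F_{j+1}(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $k\ge k_0$. By Lemma~\ref{lem:step} and \eqref{eq:I},
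$|R_kv_j(x)|\le2^{-j}\jp{x}$. Hence \eqref{eq:neumann} converges locally
uniformly, and $qu=\sum_{j\ge1}v_j$ in $L^1$, with all supports in a fixed
compact set. Applying $R_k$ to this sum gives \eqref{eq:LS}. Taking its Fourier
transform at $-k\theta$ gives
$\wh{q_B}(\eta)=\sum_{j\ge1}\wh{Q_j(q)}(\eta)$ for $|\eta|\ge2k_0$. The terms
are measurable in $\eta$, by induction from \eqref{eq:conv}.

Since $\jp{\eta}\le3k$, estimate \eqref{eq:main} shows that for $j\ge N$ and
$|\eta|\ge2k_0$
\[
\jp{\eta}^{s+(N-1)\gamma}\big|\wh{Q_j(q)}(\eta)\big|
\le(3C_1)^{N-1}(C_1k_0^{-\gamma})^{j-N}F_j(\eta).
\]
The $L^p$ norm of the right hand side is at most
$2^{-(j-N)}(3C_1)^{N-1}\norm{F}_p^N$. Summing over $j$ gives \eqref{eq:tail}.
\end{proof}

This completes the proof of Theorem~\ref{teo:pos}.

\section{Limitations on the regularity of
\texorpdfstring{$q-q_B$}{q-qB}}\label{sec:neg}

The potentials below, and the idea of bounding $\im\wh{Q_2(q)}$ from below by
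positivity, are due to Mero\~no \cite{Me2,Me}. What changes is the treatment of
the higher terms: Proposition~\ref{prop:conv} with a large $p$ shows directly
that they are too smooth to cancel $Q_2(q)$. The constants $c,C>0$ may now
depend on the potential, but not on the frequency.

\begin{proof}[Proof of Theorem~\ref{teo:neg}]
Take any $b>\beta$ and put
\[
\lambda:=b+n/2,\qquad
\mu:=\min(1,\lambda+2-n)=\min\big(1,\,b-(n-4)/2\big)>0.
\]
Let $\phi=\psi*\psi$, where $\psi\in C_c^\infty$ is real and radial with
$\int\psi\ne0$. Then $\wh\phi\ge0$ and $\wh\phi(0)>0$. Since $\lambda>n/2$, the
formula $q:=\phi\,\mathcal F^{-1}(\jp{\cdot}^{-\lambda})$ defines a real,
radial, compactly supported $L^2$ function. We have
$\partial^\nu\wh q=(2\pi)^{-n}(\partial^\nu\wh\phi)*\jp{\cdot}^{-\lambda}$, so
the inequality $\jp{\xi}\le2\jp{\xi-\zeta}\jp{\zeta}$ gives
\begin{equation}\label{eq:q}
c\jp{\xi}^{-\lambda}\le\wh q(\xi)\le M(\xi)\le C\jp{\xi}^{-\lambda}.
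\end{equation}
In particular $q\in W^{\beta,2}$. We will show that
$q-q_B\notin W^{b+\mu,2}_{loc}$. This forces $\alpha<b+\mu$, and the theorem
follows on letting $b$ decrease to $\beta$.

\emph{The terms with $j\ge3$.} Take $p\ge(n+5)/\mu$ and
$s:=\lambda-(n+1)/p>0$. Then $F\in L^p$ by \eqref{eq:q}, and
$\kappa=\lambda+2-n-2/p>0$. Changing $p$ if necessary, we have $\kappa\ne1$. Thus
\eqref{eq:gamma} holds, with $\gamma\ge\mu-2/p$. By \eqref{eq:tail} with $N=3$,
the sum $T:=\sum_{j\ge3}\wt Q_j(q)$ satisfies
$\jp{\eta}^{s+2\gamma}\,\wh T\in L^p$. Now
$\jp{\eta}^{-n/2}\in L^{2p/(p-2)}$, and
\[
s+2\gamma-n/2\ge b+2\mu-(n+5)/p\ge b+\mu.
\]
So H\"older's inequality gives $T\in W^{b+\mu,2}$.

\emph{The term with $j=2$.} The function $\wh q$ is real, and $-\im\rho_k$ is
$\pi/(2k)$ times the surface measure of the sphere $|\zeta|=k$. By
\eqref{eq:conv} with $v=v_1$ and by \eqref{eq:q}, for $\eta=-2k\theta$ and
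$k\ge k_0$,
\begin{align*}
-\im\wh{Q_2(q)}(\eta)
&=\frac{\pi}{2k(2\pi)^n}\int_{|\zeta|=k}
\wh q(-k\theta-\zeta)\,\wh q(\zeta-k\theta)\,d\sigma(\zeta)\\
&\ge ck^{-1-\lambda}\int_{|\zeta|=k}\jp{\zeta-k\theta}^{-\lambda}\,d\sigma(\zeta)\\
&\ge ck^{-1-\lambda}\max(1,k^{n-1-\lambda})=ck^{-\lambda-\mu}.
\end{align*}
The two entries of the maximum come from the cap $|\zeta-k\theta|\le1$ and from
the whole sphere. Hence $h:=-\im\wh{\wt Q_2(q)}$, which is in $L^p$ by
\eqref{eq:tail}, is nonnegative everywhere and is at least
$c\jp{\eta}^{-\lambda-\mu}$ for $|\eta|\ge2k_0$. Since $\wh\phi\ge0$ and
$\wh\phi(0)>0$,
\[
-\im\wh{\phi\,\wt Q_2(q)}(\eta)=(2\pi)^{-n}(\wh\phi*h)(\eta)
\ge c\jp{\eta}^{-(b+\mu)-n/2}\qquad\text{for }|\eta|\ge2k_0+1.
\]
Therefore $\phi\,\wt Q_2(q)\notin W^{b+\mu,2}$. As $q_B-q=\wt Q_2(q)+T$, we
conclude that $q-q_B\notin W^{b+\mu,2}_{loc}$.
\end{proof}

\section{Further remarks}

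The constant in Theorem~\ref{teo:Qj} does not depend on the support of $q$.
Taking $p=2$, $s=\beta$ and $k_0=2$, we get
\[
\norm{\wt Q_j(q)}_{W^{\beta+(j-1)\gamma,2}}
\le C^j\norm{\jp{x}^2q}_{W^{\beta,2}}^j,
\qquad\gamma=\min\big(1,\beta-(n-3)/2\big),
\]
for $\beta\ge0$, $\beta>(n-3)/2$ and $\beta\ne(n-1)/2$. The induction is
unchanged if the $j$ factors are different potentials, so this bound extends by
density to all $q$ for which the right hand side is finite. The corresponding
estimates in \cite{Me} use the weight $\jp{x}^4$ when $j\ge3$.

We have not closed the gap between Theorems~\ref{teo:neg} and~\ref{teo:pos} for
$\beta<(n-1)/2$, and we do not decide whether a full derivative is gained at
$\beta=(n-1)/2$. For $n=3$ and $0\le\beta<1/2$, the gain obtained in \cite{RR}
remains larger than that of Theorem~\ref{teo:pos}.

\begin{thebibliography}{10}

\bibitem{BM} I. Belti\c t\u a and A. Melin,
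\emph{Local smoothing for the backscattering transform},
Comm. Partial Differential Equations \textbf{34} (2009); arXiv:0712.3865.

\bibitem{ER} G. Eskin and J. Ralston,
\emph{The inverse backscattering problem in three dimensions},
Comm. Math. Phys. \textbf{124} (1989), 169--215.

\bibitem{Me2} C. J. Mero\~no,
\emph{Fixed angle scattering: recovery of singularities and its limitations},
SIAM J. Math. Anal. \textbf{50} (2018); arXiv:1801.04578.

\bibitem{Me} C. J. Mero\~no,
\emph{Recovery of the singularities of a potential from backscattering data in
general dimension}, J. Differential Equations \textbf{266} (2019);
arXiv:1709.00748.

\bibitem{Me3} C. J. Mero\~no,
\emph{The double dispersion operator in backscattering: H\"older estimates and
optimal Sobolev estimates for radial potentials},
Rev. Mat. Iberoam. \textbf{37} (2021); arXiv:1807.08961.

\bibitem{OPS} P. Ola, L. P\"aiv\"arinta and V. Serov,
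\emph{Recovering singularities from backscattering in two dimensions},
Comm. Partial Differential Equations \textbf{26} (2001), 697--715.

\bibitem{PS} L. P\"aiv\"arinta and E. Somersalo,
\emph{Inversion of discontinuities for the Schr\"odinger equation in three
dimensions}, SIAM J. Math. Anal. \textbf{22} (1991), 480--499.

\bibitem{Re} J. M. Reyes,
\emph{Inverse backscattering for the Schr\"odinger equation in 2D},
Inverse Problems \textbf{23} (2007), 625--643.

\bibitem{RR} J. M. Reyes and A. Ruiz,
\emph{Reconstruction of the singularities of a potential from backscattering
data in 2D and 3D}, Inverse Probl. Imaging \textbf{6} (2012), 321--355.

\bibitem{RV} A. Ruiz and A. Vargas,
\emph{Partial recovery of a potential from backscattering data},
Comm. Partial Differential Equations \textbf{30} (2005), 67--96.

\end{thebibliography}

\end{document}
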